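\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{Ma\~n\'e's conjecture and nonholonomic constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent Abstract:
We decide whether Ma\~n\'e's conjecture on the generic periodicity of action minimizing curves survives a bracket generating constraint on the velocities. It does not. For an analytic distribution of rank two on the five-torus, we exhibit a $C^2$ open set of potentials whose Aubry set is one and the same two-torus, which carries no periodic orbit. We also prove that, for every distribution, singular curves are the only obstruction in the $C^2$ topology. In particular the $C^2$ conjecture holds for contact distributions.

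\medskip
\noindent R\'esum\'e:
La conjecture de Ma\~n\'e sur la p\'eriodicit\'e g\'en\'erique des courbes minimisantes ne s'\'etend pas aux contraintes non holonomes. Pour une distribution analytique de rang deux sur le tore de dimension cinq, un ouvert $C^2$ de potentiels a pour ensemble d'Aubry un m\^eme tore irrationnel. En topologie $C^2$, les courbes singuli\`eres sont la seule obstruction, et la conjecture est vraie pour les distributions de contact.

\bigskip

Which motions minimize the average action of a Lagrangian system over an infinite time? They may be quasi-periodic or chaotic, but Ma\~n\'e \cite{Ma1,Ma2} conjectured that, once a generic potential has been added to the Lagrangian, there remains only one periodic orbit or one equilibrium. In the $C^2$ topology, after works of Figalli and Rifford \cite{FR}, of Contreras, Figalli and Rifford \cite{CFR} and of Contreras \cite{Co}, this has just been proved for all Tonelli Lagrangians by Du, Su and Thieullen \cite{DST}.

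Ma\~n\'e's statement concerns systems which can move in every direction. In optimal control there are usually fewer controls than dimensions, and the same question becomes whether the best long-run strategy is generically periodic; see Arnold \cite{Ar} for generic averaged optimization on the circle. Weak KAM theory has been extended to nonholonomic constraints by Agrachev and Lee \cite{AL}, S\'anchez Morgado \cite{SM}, and Cannarsa and Mendico \cite{CM}, among others. The specific difficulty is the presence of singular curves, near which the minimal action need not be Lipschitz. They are excluded by hypothesis in \cite{CM}, while Bonnard and Mendico \cite{BM} study Aubry--Mather sets inside the singular locus of a particular system. We know of no earlier result, positive or negative, on Ma\~n\'e's conjecture in this setting.

Our main result is that the conjecture is false under constraints, already in the topology in which it is now a theorem without them, and hence in all finer topologies. Persistently aperiodic optimizers were known in other contexts: for some $\beta$-shifts \cite{HJXZ}, and for a time-periodic Lagrangian when the potential is not allowed to depend on time \cite[Appendix F]{DST}. Here the system is analytic and controllable, and all potentials are allowed. We then prove a corrected form of the conjecture, valid for every bracket generating distribution.

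The example uses the one-sided rigidity which is behind the singular minimizers of Montgomery \cite{Mo} and of Liu and Sussmann \cite{LS}. The new point is to make it effective on an infinite time interval, by coupling it with a cusp singularity. Minimizers are located by a sub-solution which is strict away from them, as in \cite{FS} and \cite{BB}. The positive part borrows two ideas from \cite{DST}: the selection of a loop of least supercritical action, and the averaging of Lax--Oleinik evolutions. We link them by a counting argument, which replaces the second variation estimates used at that stage in \cite{DST} and requires no regularity of the action away from one invariant set.

\section{Introduction}

This section fixes the setting and states the three theorems.

\subsection{Constraints, action and static curves}

Let $M$ be a compact connected Riemannian manifold without boundary, $D\subset TM$ a smooth bracket generating subbundle, and $\eta$ a smooth one-form. To a continuous potential $V:M\to\R$ we associate the Lagrangian
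$$
L_V(q,v)=\tfrac12|v|^2+\eta_q(v)+V(q),\qquad v\in D_q .
$$
A \emph{curve} is always locally of class $H^1$ and tangent to $D$. A \emph{loop} is a periodic curve, possibly constant, together with a period $P>0$. We set
$$
c(V)=\inf\ \frac1P\int_0^P L_V(\gamma,\dot\gamma)\,dt ,
$$
where the infimum is over all loops. Thus $-c(V)$ is Ma\~n\'e's critical value. A loop which attains the infimum is a \emph{minimizing loop}.

A function $u:M\to\R$ is \emph{dominated} if the \emph{defect}
$$
\int_s^t\big(L_V(\gamma,\dot\gamma)-c(V)\big)\,d\tau-u(\gamma(t))+u(\gamma(s))
$$
is non-negative for all curves and all $s<t$. A curve is \emph{calibrated} by $u$ if its defect vanishes on every interval. A curve $\gamma:\R\to M$ is \emph{static} if it is calibrated by all dominated functions. The union of the images of the static curves is the \emph{Aubry set}.

We will see that the static curves form a non-empty compact set, invariant under time translations, which contains the minimizing loops. A \emph{minimal set} is a non-empty compact invariant set of static curves which contains no smaller one. Ma\~n\'e's conjecture for $(D,\eta)$ is the statement that, for a residual set of potentials, all static curves are translates of a single loop.

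\subsection{Regular and singular curves}

Fix smooth sections $X_1,\dots,X_l$ of $D$ such that $v=\sum\langle v,X_i\rangle X_i$ for all $v\in D$. The \emph{control} of a curve $\gamma$ is $\alpha_i=\langle\dot\gamma,X_i(\gamma)\rangle$. The curve is \emph{singular} on an interval if there is a non-zero covector $\pi(t)$ along it such that
\begin{equation}\label{abn}
\pi\cdot X_i=0\quad\text{for all }i,\qquad \dot\pi=-\sum_i\alpha_i\,\partial_q(\pi\cdot X_i).
\end{equation}
Otherwise it is \emph{regular} on this interval. Regularity means that the map which sends a control to the final point of its trajectory is a submersion at $\alpha$, see \cite{ABB}. A curve which is regular on an interval is regular on every larger one. We call a curve $\R\to M$ \emph{singular} if it is singular on all compact intervals, and \emph{$T$-regular} if it is regular on all intervals of length $T$.

A \emph{minimizer} is a curve which minimizes the action with fixed endpoints and fixed duration. By the Lagrange multiplier rule \cite{AS}, a regular minimizer is the projection of an orbit $(q(t),p(t))$ of the Hamiltonian
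$$
H_V(q,p)=\frac12\sum_i\big((p-\eta)\cdot X_i\big)^2-V(q)
$$
when $V$ is $C^2$, and the multiplier is the final value of $p$. This orbit is called the \emph{lift} of the minimizer. It is unique, since the difference of two lifts solves (\ref{abn}).

\subsection{Failure of the conjecture}

\begin{thmA}
Let $1<r\le2$. On $M=\T^5$, there exist an analytic bracket generating distribution $D$ of rank two, an analytic metric, a closed analytic form $\eta$, an analytic potential $U$, a two-torus $\Theta\subset M$ and a number $\delta>0$ with the following property.

For every potential $V$ with $\|V-U\|_{C^r}<\delta$, the Aubry set is $\Theta$, and the static curves are the orbits of a time change of the linear flow of slope $\sqrt2$ on $\Theta$. In particular, there is no minimizing loop.
\end{thmA}

This set of potentials contains a neighborhood of $U$ in the $C^k$ topology for every $k\ge2$, and in the smooth and analytic topologies. The distribution depends on $r$. As in Ma\~n\'e's problem, it is kept fixed while the potential varies; nothing is claimed about perturbations of $D$. Theorem A is proved in Section \ref{torus}.

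\subsection{The generic alternative}

The static curves of Theorem A are singular. The next result shows that this is unavoidable.

\begin{thmB}
For all $M$, $D$ and $\eta$, there is an open and dense set of potentials $V\in C^2(M)$ for which one of the following holds.
\begin{enumerate}
\item The Aubry set is a single point.
\item The static curves are the translates of one non-constant loop. This loop is not singular, and its lift is a hyperbolic periodic orbit in its energy level.
\item Every minimal set consists of non-constant singular curves.
\end{enumerate}
\end{thmB}

For contact distributions, and more generally for fat ones, only the constant curves are singular \cite{ABB}. Minimal sets always exist, so Theorem B has the following consequence.

\begin{thmC}
Assume that $D$ has no non-constant singular curve, for example that $D$ is a contact distribution. Then, for an open and dense set of potentials in $C^2(M)$, the Aubry set is a single point or the projection of a single hyperbolic periodic orbit.
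\end{thmC}

The case $D=TM$ is contained in \cite{DST}. Theorem B is proved in Sections \ref{closing} and \ref{hyp}, which are independent of Section \ref{torus}.

\section{Dominated functions and minimizers}

We write $A_\tau(x,y)$ for the least action of a curve going from $x$ to $y$ in time $\tau$. The compactness facts that we use are listed in the appendix.

\subsection{Calibrated curves}

\begin{lem}\label{basic}
Let $V$ be continuous.
\begin{enumerate}
\item We have $-\infty<c(V)\le\min V$, and $c$ is $1$-Lipschitz for the uniform norm. Dominated functions exist. They are Lipschitz for the sub-Riemannian distance $d_D$, uniformly for bounded $V$.
\item There are loops of period at least $1$ whose action for $L_V-c(V)$ is arbitrarily small.
\item Calibrated curves satisfy $\frac12|\dot\gamma|^2=V(\gamma)-c(V)$.
\item The static curves form a non-empty compact invariant set, which contains the minimizing loops.
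\end{enumerate}
\end{lem}

\begin{proof}
The assertions on $c$ are clear. Put $\Phi(x,y)=\inf_{\tau>0}(A_\tau(x,y)-c(V)\tau)$. Curves of unit speed give $\Phi\le Cd_D$, and $\Phi(x,y)+\Phi(y,x)\ge0$ by definition of $c$. So $\Phi$ is finite, and $\Phi(x,\cdot)$ is dominated. Every dominated function satisfies $u(y)-u(x)\le\Phi(x,y)$. This proves 1.

Fix a dominated function and $\e>0$. Choose $N$ such that any $N+1$ points of $M$ include two at $d_D$-distance less than $\e$. A loop of mean action less than $c(V)+\e/N$ has defect less than $\e$ on some interval $[s,s+N]$. Two of the points $\gamma(s+j)$, $0\le j\le N$, are $\e$-close. Closing the arc between them by a curve of unit speed gives a loop of period at least $1$ and of defect at most $C\e$. The defect of a loop over one period is its action for $L_V-c(V)$, and 2 follows.

The action of a calibrated arc for $L_V-c(V)$ cannot decrease under a linear change of time. Hence $\int\frac12|\dot\gamma|^2=\int(V-c(V))$ on each interval, which is 3.

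The defect of a loop over one period does not depend on the dominated function. So minimizing loops are static, and so are the limits of the loops given by 2. Compactness follows from 3 and from the lower semi-continuity of the action.
\end{proof}

\subsection{Regular minimizers}

The following lemma is a local form of the semi-concavity theorem of Cannarsa and Rifford \cite{CR}.

\begin{lem}\label{reg}
Let $V_k$ be bounded in $C^2$ and converge in $C^1$ to $V\in C^2(M)$. Let $\gamma:\R\to M$ be a $T$-regular minimizer for $V$. Let $\gamma_k$ converge locally uniformly to $\gamma$, and assume that, on each bounded interval, $\gamma_k$ is a minimizer for $V_k$ when $k$ is large. Write $A^k$ for the least action associated to $V_k$. Then the following holds for large $k$.
\begin{enumerate}
\item The curve $\gamma_k$ is regular on $[-T,0]$ and on $[0,T]$. The lifts $(\gamma_k,p_k)$ converge locally uniformly to the lift of $\gamma$. In particular $\gamma_k\to\gamma$ locally in $C^1$.
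\item On a fixed neighborhood of $\gamma(0)$, there are functions $F_k^\pm$, uniformly bounded in $C^2$, such that
$$
A^k_T(\gamma_k(-T),z)\le F_k^-(z),\qquad A^k_T(z,\gamma_k(T))\le F_k^+(z).
$$
At $z=\gamma_k(0)$ these are equalities, and $dF_k^-=-dF_k^+=p_k(0)$.
\item There is a constant $C$, independent of $k$, such that for all $z\in M$
\begin{equation}\label{splice}
A^k_T(\gamma_k(-T),z)+A^k_T(z,\gamma_k(T))\le\int_{-T}^TL_{V_k}(\gamma_k,\dot\gamma_k)\,dt+C\,d(z,\gamma_k(0))^2 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The controls $\alpha^k$ of $\gamma_k$ are locally bounded in $L^2$, and converge weakly to the control $\alpha$ of $\gamma$. Let $n=\dim M$. By regularity, there are controls $\beta^1,\dots,\beta^n$ on $[-T,0]$ with the following property. If $E(\vartheta)$ denotes the final point of the trajectory issued from $\gamma(-T)$ with control $\alpha+\sum\vartheta_j\beta^j$, then $dE(0)$ is invertible.

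Define $E_k$ in the same way from $\gamma_k(-T)$ and $\alpha^k$. The trajectories and their derivatives in $\vartheta$ solve equations which are affine in the control, so $E_k\to E$ in $C^\infty$ near $0$. Thus $\gamma_k$ is regular on $[-T,0]$, and the inverses $E_k^{-1}$ converge smoothly on a neighborhood of $\gamma(0)$.

Let $(q,\tilde\alpha)$ be the trajectory and the control which correspond to $\vartheta=E_k^{-1}(z)$, and set
$$
F_k^-(z)=\int_{-T}^0\tfrac12|\tilde\alpha|^2+\eta(\dot q)+V_k(q)\,dt .
$$
Since $|\dot q|\le|\tilde\alpha|$, this is an upper bound for $A^k_T(\gamma_k(-T),z)$, with equality at $\gamma_k(0)$. The functions $F^-_k$ are bounded in $C^2$, and their differentials converge uniformly. The multiplier rule gives $p_k(0)=dF_k^-(\gamma_k(0))$, so $p_k(0)$ converges to the corresponding covector for $\gamma$. Continuous dependence for Hamilton's equations yields the convergence of the lifts.

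The function $F_k^+$ is built in the same way, backward from $\gamma_k(T)$. As $\gamma_k$ is a minimizer, $F_k^-+F_k^+$ is minimal at $\gamma_k(0)$. This gives the last equality in 2, and also (\ref{splice}) for $z$ near $\gamma(0)$. For the other points $z$, the inequality (\ref{splice}) holds because the functions $A^k_T$ are uniformly bounded.
\end{proof}

\begin{lem}\label{graph}
Let $V$ be $C^2$, and let $\gamma,\xi:\R\to M$ be calibrated by the same dominated function. If $\gamma$ is $T$-regular and $\xi(0)=\gamma(0)$, then $\xi=\gamma$.
\end{lem}

\begin{proof}
The curve which follows $\gamma$ for $t\le0$ and $\xi$ for $t\ge0$ is calibrated. It is therefore a regular minimizer on each interval $[-T,\tau]$, $\tau>0$. Its lift agrees with that of $\gamma$ on $[-T,0]$, hence everywhere. Negative times are treated symmetrically.
\end{proof}

\section{A persistent irrational torus}\label{torus}

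We prove Theorem A. A perturbation of the potential is in general of first order in the distance to $\Theta$. So we need a sub-solution whose strictness is also of first order. No smooth sub-solution can have this property, because a smooth non-negative function vanishes to second order.

\subsection{The distribution}

Let $(\theta_1,\theta_2,x,z,w)$ be the coordinates on $M=(\R/2\pi\Z)^5$. Put $\omega=\sqrt2$ and $\beta=(r-1)/3$, and fix an integer $m\ge3/\beta$. The distribution $D$ is spanned by
\begin{align*}
X&=\partial_{\theta_1}+(\omega+\sin^mx)\,\partial_{\theta_2}+\sin w\,\partial_z+(4-2\cos x-2\cos z)\,\partial_w,\\
Y&=\partial_x .
\end{align*}
We declare the frame $(X,Y,\partial_{\theta_2},\partial_z,\partial_w)$ orthonormal, and we set
$$
\eta=-d\theta_1,\qquad U=3-\cos x-\cos z-\cos w,\qquad \Theta=\{x=z=w=0\}.
$$
For a velocity $aX+bY$, the Lagrangian is
$$
L_V=\tfrac12(a^2+b^2)-a+V .
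$$
On $\Theta$, the field $X$ generates the linear flow of slope $\omega$. Its orbits are singular, with $\pi=dw$ in (\ref{abn}).

\begin{lem}
The distribution $D$ is bracket generating.
\end{lem}

\begin{proof}
Consider the module over $C^\infty(M)$ generated by $X$, $Y$ and their iterated brackets. It is a Lie algebra. For $j\ge1$ we have
$$
(\mathrm{ad}\,Y)^jX=(\sin^mx)^{(j)}\,\partial_{\theta_2}-2(\cos x)^{(j)}\,\partial_w .
$$
The analytic functions $1$, $\sin^mx$ and $\cos x$ are linearly independent, so these fields span the plane of $\partial_{\theta_2}$ and $\partial_w$ at every point. Hence the module contains $\partial_{\theta_2}$ and $\partial_w$. It then contains $[\partial_w,X]=\cos w\,\partial_z$ and $[\partial_w,[\partial_w,X]]=-\sin w\,\partial_z$, hence $\partial_z$. Together with $X$ and $Y$, these fields form a frame.
\end{proof}

\subsection{A Lyapunov function}

\begin{lem}\label{lyap}
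There are continuous functions $\rho$ and $\varphi$ of $(x,z,w)$, which vanish on $\Theta$ and are smooth outside, with the following properties. The function $\rho$ is positive outside $\Theta$, its power $\rho^m$ is $C^1$, and $|\sin x|\le C\rho$. The derivatives of $\rho$ and $\varphi$ along $X$ and $Y$ are bounded. Finally, $\Theta$ has an open neighborhood $N$ such that
\begin{equation}\label{strong}
\rho^2+d(\cdot,\Theta)+(X\varphi)^2+(Y\varphi)^2\le C\,X\varphi\qquad\text{on }N\setminus\Theta .
\end{equation}
\end{lem}

\begin{proof}
It is enough to define the functions near $\Theta$, where we view $x,z,w$ as small real numbers. The principal part of $X$ in these variables is
$$
X_0=w\,\partial_z+(x^2+z^2)\,\partial_w .
$$
We set
$$
E=\frac{w^2}2-\frac{z^3}3,\qquad \rho^{12}=E^2+w^4+x^{12},\qquad
\varphi=\frac{w}{\rho^2}+\frac{zw}{42\,\rho^4},\qquad
Q=\frac{x^2+z^2}{\rho^2}+\frac{w^2}{\rho^4}.
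$$
If $x,z,w$ are given the weights $1,2,3$, then $\rho$ and $\varphi$ are homogeneous of degree one. We have
$$
|x|\le\rho,\qquad |z|\le2\rho^2,\qquad|w|\le\rho^3,\qquad|E|\le\rho^6 .
$$
The derivatives of $\rho$ and $\varphi$ in $x,z,w$ are respectively $O(1)$, $O(\rho^{-1})$ and $O(\rho^{-2})$. As $m\ge 9$, this proves everything except (\ref{strong}).

We compute $X_0E=wx^2$, so that
$$
X_0(\rho^{12})=2Ewx^2+4w^3(x^2+z^2),\qquad |X_0(\rho^{12})|\le6\rho^9(x^2+z^2).
$$
Using $|E|w^2\le(E^2+w^4)/2$, we obtain
$$
X_0\Big(\frac w{\rho^2}\Big)
=\frac{(x^2+z^2)(E^2+\frac13w^4+x^{12})-\frac13Ew^2x^2}{\rho^{14}}
\ge\frac{x^2+z^2}{6\rho^2}.
$$
For the second term of $\varphi$, we have
$$
\Big|X_0\Big(\frac{zw}{\rho^4}\Big)-\frac{w^2}{\rho^4}\Big|
=\Big|\frac{z(x^2+z^2)}{\rho^4}-\frac{zw\,X_0(\rho^{12})}{3\rho^{16}}\Big|
\le6\,\frac{x^2+z^2}{\rho^2}.
$$
It follows that $Q/42\le X_0\varphi\le CQ$. Moreover,
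$$
|X\varphi-X_0\varphi|\le C\,\frac{|w|^3}{\rho}+C\,\frac{x^4+z^4}{\rho^2}\le C\rho^2Q .
$$
Hence $Q/50\le X\varphi\le CQ$ near $\Theta$.

It remains to bound the left hand side of (\ref{strong}) by $CQ$ when $\rho\le1$. The function $Q$ is bounded, so $(X\varphi)^2\le CQ$. Since $\partial_x\rho=(x/\rho)^{11}$, we have $(Y\varphi)^2\le Cx^2/\rho^2\le CQ$. Next,
$$
\frac Q{\rho^2}\ge\frac{x^2}{\rho^2}+\frac{z^2}{\rho^4}+\frac{w^2}{\rho^6}\ge\frac1C ,
$$
because the middle expression is positive and homogeneous of degree zero. Therefore $|z|+|w|\le3\rho^2\le CQ$, and $2|x|\le x^2/\rho^2+\rho^2\le CQ$.
\end{proof}

\subsection{The equation on the torus}

Let $\|V-U\|_{C^r}<\delta$, with $\delta$ small. From here to the end of the section, the constants do not depend on $V$ or $\delta$. Put $V_0(\theta)=V(\theta,0,0,0)$, so that
\begin{equation}\label{Vlow}
V-V_0\ge U-C\delta\,d(\cdot,\Theta).
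\end{equation}
There is a number $c=-\frac12+O(\delta)$ such that the function
$$
\sigma(\theta)=\sqrt{2(V_0(\theta)-c)}
$$
has mean value $1$. It satisfies $\|\sigma-1\|_{C^r}\le C\delta$.

We now solve $Xf=\sigma-1$ on $\Theta$. The solution is in general only H\"older continuous, so we smooth it at the scale $\rho^m$ away from $\Theta$. This is the reason for the exponent $m$ in the definition of $X$.

\begin{lem}\label{coh}
There is a continuous function $f$ on $M$, smooth outside $\Theta$, such that
$$
|Xf-(\sigma-1)|+|Yf|\le C\delta\rho^2\qquad\text{on }M\setminus\Theta .
$$
Set $Xf=\sigma-1$ and $Yf=0$ on $\Theta$. Then $f$ is absolutely continuous along each curve of velocity $aX+bY$, with derivative $aXf+bYf$.
\end{lem}

\begin{proof}
For $k\in\Z^2\setminus\{0\}$, let $\sigma_k$ be the Fourier coefficients of $\sigma$, and put $f_k=\sigma_k/(i(k_1+\omega k_2))$. We sum the small divisors as R\"ussmann does in \cite{Ru}.

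We have $|k_1+\omega k_2|\ge1/(C|k|)$. So the numbers $k_1+\omega k_2$ with $|k|<2^{j+1}$, zero included, are at mutual distance at least $2^{-j}/C$. On the block $2^j\le|k|<2^{j+1}$ we thus have
$$
\sum\big(1+|k_1+\omega k_2|^{-2}\big)\le C4^j,\qquad\sum|\sigma_k|^2\le C\delta^24^{-j(1+2\beta)} .
$$
The second bound holds because $C^r$ embeds in the Sobolev space $H^{1+2\beta}$. The Cauchy--Schwarz inequality on each block gives
$$
\sum_{k\ne0}|k|^\beta\big(|\sigma_k|+|f_k|\big)\le C\delta .
$$
The function $F(\theta,t)=\sum f_ke^{ik\cdot\theta-|k|t}$ is therefore continuous for $t\ge0$. For $t>0$ it is smooth, and
$$
|dF|\le C\delta\,t^{\beta-1},\qquad|(\partial_{\theta_1}+\omega\partial_{\theta_2})F-(\sigma-1)|\le C\delta\,t^\beta .
$$

We take $f=F(\theta,\rho^m)$. Then
$$
|Xf-(\sigma-1)|+|Yf|\le C\delta\big(\rho^{m\beta}+(|\sin x|^m+\rho^{m-1})\rho^{m(\beta-1)}\big)\le C\delta\rho^2 ,
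$$
since $m\beta\ge3$. As $t\to0$, the $C^1$ functions $F(\theta,\rho^m+t)$ converge uniformly to $f$. By the same estimates, their derivatives along $X$ and $Y$ stay bounded, and converge at every point of $M$ to $Xf$ and $Yf$. The last assertion follows by dominated convergence.
\end{proof}

\subsection{A strict sub-solution}

Set $X\varphi=Y\varphi=0$ on $\Theta$. The chain rule of Lemma \ref{coh} then holds for $\varphi$ too. Indeed, $\varphi$ vanishes on $\Theta$ and has bounded derivatives along $X$ and $Y$, so we can integrate on each interval spent outside $\Theta$ and add the results.

For a small $\kappa>0$, we define
$$
u=f-\kappa\varphi,\qquad G=V-c-\tfrac12(1+Xu)^2-\tfrac12(Yu)^2 .
$$
Along any curve $\gamma$ of velocity $aX+bY$, we have almost everywhere
\begin{equation}\label{square}
L_V-c-\frac d{dt}u(\gamma)=\tfrac12(a-1-Xu)^2+\tfrac12(b-Yu)^2+G .
\end{equation}

\begin{prop}\label{strict}
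The numbers $\kappa$ and $\delta$ can be chosen so that $G=0$ on $\Theta$ and $G>0$ outside $\Theta$.
\end{prop}

\begin{proof}
Write $1+Xu=\sigma+e$. Since $V_0-c=\sigma^2/2$, we have
$$
G=V-V_0-\sigma e-\tfrac12e^2-\tfrac12(Yu)^2 ,
$$
where $e=-\kappa X\varphi+O(\delta\rho^2)$ and $Yu=-\kappa Y\varphi+O(\delta\rho^2)$. This vanishes on $\Theta$. On $N\setminus\Theta$, we use $\sigma\ge1/2$, (\ref{Vlow}) and (\ref{strong}) to get
\begin{align*}
G&\ge\frac\kappa2X\varphi-C\delta\big(d(\cdot,\Theta)+\rho^2\big)-C\kappa^2\big((X\varphi)^2+(Y\varphi)^2\big)\\
&\ge\Big(\frac\kappa2-C\delta-C\kappa^2\Big)X\varphi .
\end{align*}
Outside $N$ we have $G\ge\min_{M\setminus N}U-C(\kappa+\delta)$. Both bounds are positive if we choose first $\kappa$, and then $\delta$, small enough.
\end{proof}

\begin{proof}[Proof of Theorem A]
Integrating (\ref{square}) on loops gives $c(V)\ge c$. By Proposition \ref{strict}, the right hand side of (\ref{square}) vanishes exactly along the orbits of $\sigma X$ in $\Theta$. Long arcs of these orbits have bounded action for $L_V-c$, and they can be closed in unit time at a bounded cost. Hence $c(V)=c$, and $u$ is dominated.

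Every static curve is calibrated by $u$, so it is an orbit of $\sigma X$ in $\Theta$. All these orbits are dense in $\Theta$. Since the set of static curves is non-empty, closed and invariant, it contains all of them. None is periodic, so there is no minimizing loop.
\end{proof}

\section{Closing regular static curves}\label{closing}

We return to a general distribution. A loop is called \emph{embedded} if it is a $C^2$ embedding of $\R/P\Z$. This section is devoted to the following statement.

\begin{prop}\label{close}
Let $V\in C^2(M)$ satisfy $c(V)<\min V$. Assume that some minimal set $\mK$ contains a curve which is not singular. Then $V$ is a $C^2$ limit of potentials which have an embedded minimizing loop, $T$-regular for some $T$.
\end{prop}

\subsection{Isolating the minimal set}

We may assume that $c(V)=0$. We fix a dominated function $u$ and a number $\e>0$. By Lemma \ref{basic}, the curves of $\mK$ have non-vanishing velocity. Regularity on a given interval is an open condition in $\mK$, as in the proof of Lemma \ref{reg}. By minimality, there is therefore $T\ge1$ such that all curves of $\mK$ are $T$-regular.

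If a curve of $\mK$ has a double point, then Lemma \ref{graph} shows that it is periodic, and embedded when taken with its least period. It is a minimizing loop, and there is nothing more to prove. We assume from now on that \emph{the curves of $\mK$ are injective}.

Let $K$ be the union of their images, and let $W_0\ge0$ be a smooth function with zero set $K$ and $\|W_0\|_{C^2}\le1$. Put $L=L_{V+\e W_0}$. The function $u$ still satisfies the domination inequalities for $L$, with equality along $\mK$. So $c(V+\e W_0)=0$.

Consider a sequence of loops, with periods at least $1$, whose actions for $L$ tend to zero. On each bounded interval, their defects for $L_V$ and the integrals of $W_0$ along them tend to zero. A subsequence thus converges to a curve which is calibrated by $u$ and contained in $K$. By Lemma \ref{graph}, we have obtained:
\begin{equation}\label{conv}
\textit{every such sequence has a subsequence which converges to a curve of }\mK .
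\end{equation}
This applies to arbitrary time translates of the loops. Since the curves of $\mK$ are injective, the periods tend to infinity. For the same reason, no loop has zero action.

\subsection{Selection of a loop}

For $\lambda>0$, let $\Gamma_0$ minimize
$$
\int_0^{P}(L+\lambda)\,dt
$$
among the loops of period $P\ge1$, as in \cite{DST}. We denote by $P_0$ its period, by $s>0$ its action for $L$, and by $\mu=s+\lambda P_0$ the minimum. All limits below are taken as $\lambda\to0$. By Lemma \ref{basic} we have $\mu\to0$, hence $s\to0$ and $P_0\to\infty$.

Put $\varrho=s^{1/2}P_0^{-1/4}$. By mollification, we obtain a smooth function $W\ge0$ which vanishes on $\Gamma_0$ and is equal to $\varrho^2$ at distance at least $\varrho$ from $\Gamma_0$, with
$$
\|W\|_{C^2}\le C,\qquad\|W\|_{C^1}\le C\varrho .
$$
Here $C$ depends only on $M$.

Let $\Gamma$ minimize the \emph{mean} action of $L+\e W$ among the loops whose period lies in $[1,\,1.9P_0]$. Among the minimizers, we take one with the least period $P$. Comparison with $\Gamma_0$ gives
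\begin{equation}\label{budget}
\int_0^P(L+\e W)(\Gamma,\dot\Gamma)\,dt\le\frac{P}{P_0}\,s\le1.9\,s .
\end{equation}
So (\ref{conv}) applies to the translates of $\Gamma_0$ and to those of $\Gamma$. These loops are minimizers, for $L$ and $L+\e W$ respectively, on intervals shorter than their periods. Hence Lemma \ref{reg} applies to all their convergent subsequences.

Arguing by contradiction, we deduce the following facts for small $\lambda$. The loop $\Gamma$ is $T$-regular, has non-vanishing velocity, and is injective on intervals of length $1$. The inequality (\ref{splice}) holds for all its translates, with a constant independent of $\lambda$.

The loop $\Gamma$ is then embedded. Indeed, a double point would split it into two shorter loops of period at least $1$, and one of them would have no larger mean action.

The main point is that the constraint on the period is far from being active.

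\begin{lem}\label{gap}
We have $P<1.8P_0$ when $\lambda$ is small.
\end{lem}

\begin{proof}
Assume that $P\ge1.8P_0$ along a sequence $\lambda\to0$. We show that $\Gamma$ passes twice near some arc of $\Gamma_0$, and then we cut it there.

The action of $\Gamma$ for $L$ is non-negative. By (\ref{budget}), the time that $\Gamma$ spends at distance more than $\varrho$ from $\Gamma_0$ is thus at most $1.9s/(\e\varrho^2)=O(P_0^{1/2})$. The remaining time is at least $1.7P_0$.

Divide $\Gamma_0$ into arcs of equal duration $h\sim s^{1/2}P_0^{-1/8}$. Note that
$$
\varrho=o(h),\qquad h^2=o(s).
$$
There are $P_0/h$ arcs. For one of them, say $I$, the set
$$
J=\{t\in\R/P\Z:\ d(\Gamma(t),I)\le\varrho\}
$$
has measure at least $1.7h$. We translate the times so that $I=\Gamma_0([0,h])$ and $0\in J$, and we view $J$ as a subset of $[-P/2,P/2]$.

Along a subsequence, $\Gamma_0$ and $\Gamma$ converge locally in $C^1$ to two curves of $\mK$ which agree at time $0$. By Lemma \ref{graph} they are the same curve $\gamma$. With $\nu=|\dot\gamma(0)|>0$, we get
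$$
\operatorname{diam}\Gamma(J)\le\operatorname{diam}I+2\varrho\le(\nu+o(1))h .
$$
Suppose that $J$ stays bounded along a subsequence. Since $\gamma$ is injective, $J$ then shrinks to $\{0\}$. As $J$ has diameter at least $1.7h$, the $C^1$ convergence gives $\operatorname{diam}\Gamma(J)\ge(1.7\nu-o(1))h$, a contradiction. So there are times $t_1\in J$ with $|t_1|\to\infty$, and they satisfy $d(\Gamma(t_1),\Gamma(0))=O(h)$.

By (\ref{splice}), we can modify $\Gamma$ on $[-T,T]$ so that it passes through $\Gamma(t_1)$ at time $0$, while increasing its action for $L+\e W$ by $O(h^2)$ only. The new loop splits into two loops. Their periods $|t_1|$ and $P-|t_1|$ are at least $1$, so each has action at least $\mu$ for $L+\lambda$. In view of (\ref{budget}),
$$
2\mu\le1.9\,s+O(h^2)+\lambda P\le1.9\,\mu+o(s).
$$
This is impossible, because $0<s\le\mu$.
\end{proof}

\subsection{Making the loop minimizing}

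What follows is the finite-time closing principle of \cite{DST}. We give the proof in order to show that it needs only (\ref{splice}).

Let $a$ be the mean action of $\Gamma$ for $L+\e W$. Put $L_1=L+\e W-a$, and let $A_\tau$ now denote the least action for $L_1$. The function $S(t)=\int_0^tL_1(\Gamma,\dot\Gamma)$ is $P$-periodic. We claim that
\begin{equation}\label{compare}
S(t')-S(t)\le A_\tau(\Gamma(t),\Gamma(t'))\qquad\text{for all }t,t'\text{ and }1\le\tau\le0.1P_0 .
\end{equation}
We may assume that $t'\le t<t'+P$. Follow $\Gamma$ on $[t',t]$, and then a minimizer of duration $\tau$ back to $\Gamma(t')$. By Lemma \ref{gap}, this loop has its period in $[1,\,1.9P_0]$. So its action for $L_1$ is non-negative, which is the claim.

Put $R=0.1P_0-2T$, which tends to infinity.

\begin{lem}\label{average}
There is a constant $C$, independent of $\lambda$, such that every loop has non-negative action for $L_1+(C/R)\,d(\cdot,\Gamma)^2$.
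\end{lem}

\begin{proof}
Define
$$
\psi_\tau(z)=\sup_t\big(S(t)-A_\tau(z,\Gamma(t))\big).
$$
Given $z\in M$, let $\Gamma(t_0)$ be a closest point of $\Gamma$. For $0\le R'\le R$, the inequality (\ref{compare}) with $\tau=2T+R'$ gives
$$
\psi_{T+R'}(z)\le S(t_0-T)+A_T(\Gamma(t_0-T),z).
$$
On the other hand, $\psi_T(z)\ge S(t_0+T)-A_T(z,\Gamma(t_0+T))$. We subtract and use (\ref{splice}) to obtain
\begin{equation}\label{quad}
\psi_{T+R'}(z)-\psi_T(z)\le C\,d(z,\Gamma)^2 .
\end{equation}

Let $\xi$ be a loop, and divide its period into $k$ steps of duration $h<R$. Put $n=\lfloor R/h\rfloor$ and $\Psi=\sum_{j=0}^{n-1}\psi_{T+jh}$. By concatenation of curves, $\psi_\tau(z')-\psi_{\tau+h}(z)\le A_h(z,z')$. Summing over $\tau=T+jh$ and using (\ref{quad}), we get
$$
\Psi(z')-\Psi(z)\le nA_h(z,z')+C\,d(z,\Gamma)^2 .
$$
We apply this to the consecutive points $\xi(ih)$ and add. The left hand sides cancel, so that
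$$
0\le\int_0^{kh}L_1(\xi,\dot\xi)\,dt+\frac C{nh}\sum_{i=0}^{k-1}h\,d(\xi(ih),\Gamma)^2 .
$$
The lemma follows when $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{close}]
Let $f_\Gamma\ge d(\cdot,\Gamma)^2$ be the function described in the appendix. It vanishes on $\Gamma$, and its $C^2$ norm is bounded in terms of $M$ only. Choose $\lambda$ so small that $C/R\le\e$. By Lemma \ref{average}, $\Gamma$ is a minimizing loop for the potential $V+\e(W_0+W+f_\Gamma)$. The $C^2$ distance from this potential to $V$ is at most $C\e$, where $C$ depends only on $M$.
\end{proof}

\section{Hyperbolicity and the generic alternative}\label{hyp}

Let $\mP$ be the interior, in $C^2(M)$, of the set of potentials which satisfy the second case of Theorem B.

\begin{prop}\label{open}
Let $\Gamma$ be an embedded $T$-regular minimizing loop for $V\in C^2(M)$. Then $V+\e f_\Gamma\in\mP$ for every $\e>0$.
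\end{prop}

We assume that $c(V)=0$, and we fix a function $u$ dominated for $V$. We put $V'=V+\e f_\Gamma$ and $H=H_{V'}$. Then $c(V')=0$, and $\Gamma$ is a minimizing loop for $V'$. By uniqueness, its lift $\hat\Gamma$ has the same period $P$ as $\Gamma$. The lift is the same for $V$ and $V'$, because $df_\Gamma=0$ on $\Gamma$. By Lemma \ref{basic}, it lies in $\{H=0\}$.

\subsection{Hyperbolicity}

Let $\Sigma\subset\{H=0\}$ be a section transverse to the flow at $\hat\Gamma(0)=(q_0,p_0)$, and let $\Pi$ be the return map. A vector $v$ tangent to $\Sigma$ at this point determines a solution $(\delta q,\delta p)$ of the linearized equations. We write $\delta q^\perp$ for the component of $\delta q$ orthogonal to $\dot\Gamma$.

\begin{lem}\label{obs}
The quadratic form $v\mapsto\int_0^T|\delta q^\perp|^2dt$ is positive definite.
\end{lem}

\begin{proof}
Assume that $\delta q=\nu(t)\dot\Gamma$ on $[0,T]$. Subtracting $\nu(t)$ times the Hamiltonian vector field from $(\delta q,\delta p)$, we obtain a vector $(0,\pi)$ tangent to the energy level. It satisfies
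$$
\pi\cdot H_p=0,\qquad H_{pp}\pi=\dot\nu H_p,\qquad\dot\pi=-\partial_q(\pi\cdot H_p)+\dot\nu H_q .
$$
The first two equations give $\sum(\pi\cdot X_i)^2=H_{pp}(\pi,\pi)=0$. So $\pi$ annihilates $D$, and $\dot\nu=0$. The third equation then reduces to (\ref{abn}), and regularity forces $\pi=0$. Hence $v$ is collinear to the Hamiltonian vector field, and $v=0$.
\end{proof}

\begin{lem}\label{hyperbolic}
The orbit $\hat\Gamma$ is hyperbolic in $\{H=0\}$.
\end{lem}

\begin{proof}
Otherwise there is a vector $v$ such that the norms of $d\Pi^k v$, $k\ge0$, stay between two positive constants. Take a $C^1$ path in $\Sigma$, with parameter $\vartheta$, which is tangent to $v$ at $\vartheta=0$. Fix $k$, and follow the orbits of the points of this path until their $k$-th return. We get curves $q_\vartheta$, whose lifts go from $(x_\vartheta,p^-_\vartheta)$ to $(y_\vartheta,p^+_\vartheta)$. We use a chart at $q_0$ for these endpoints.

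Let $B(\vartheta)$ be the action of $q_\vartheta$ for $L_{V'}$. Since the energy is zero, the first variation formula reads
$$
B'(\vartheta)=p^+_\vartheta\cdot\partial_\vartheta y_\vartheta-p^-_\vartheta\cdot\partial_\vartheta x_\vartheta ,\qquad B(0)=0 .
$$
The derivatives at $\vartheta=0$ of the two endpoints are $v$ and $d\Pi^kv$. Consequently
$$
B(\vartheta)\le p_0\cdot(y_\vartheta-x_\vartheta)+C\vartheta^2 .
$$
Here and below, $C$ does not depend on $k$, although $\vartheta$ has to be small in terms of $k$.

Apply Lemma \ref{reg} to the constant sequences $V$ and $\Gamma$. Domination gives
$$
u(\Gamma(T))-F^+(z)\le u(z)\le u(\Gamma(-T))+F^-(z),
$$
with equalities at $q_0$. So $|u(z)-u(q_0)-p_0\cdot(z-q_0)|\le C|z-q_0|^2$ near $q_0$. Using domination once more, we find
$$
B(\vartheta)\ge u(y_\vartheta)-u(x_\vartheta)+\e\int f_\Gamma(q_\vartheta)\,dt
\ge p_0\cdot(y_\vartheta-x_\vartheta)-C\vartheta^2+\e\int d(q_\vartheta,\Gamma)^2dt .
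$$
We compare the two bounds, divide by $\vartheta^2$ and let $\vartheta\to0$. This gives
$$
\e\int_0^{kP}|\delta q^\perp|^2dt\le C\qquad\text{for all }k .
$$
But the integral over $[jP,jP+T]$ is the value at $d\Pi^jv$ of the form of Lemma \ref{obs}. It is bounded below by a positive constant independent of $j$, a contradiction.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Proposition \ref{open}]
Let $V_k\to V'$ in $C^2$. Let $\xi_k$ be a static curve for $V_k$, and $u_k$ a dominated function for $V_k$, normalized at a point. By Lemma \ref{basic}, $c(V_k)\to0$. Along a subsequence, $u_k$ converges to a function $u'$ dominated for $V'$, and $\xi_k$ converges to a curve $\xi$ calibrated by $u'$.

Both $u$ and $u'$ calibrate $\Gamma$, so $u'-u$ is constant on $\Gamma$. Since $u$ is dominated for $V$, we have
$$
\e\int_s^tf_\Gamma(\xi)\,d\tau\le(u'-u)(\xi(t))-(u'-u)(\xi(s)).
$$
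The integral over $\R$ is therefore finite, and $\xi$ approaches $\Gamma$ along sequences $s\to-\infty$ and $t\to+\infty$. Along these sequences the right hand side tends to zero. Hence $\xi$ is contained in $\Gamma$, and it is a translate of $\Gamma$ by Lemma \ref{graph}.

The same argument applies to all translates of the curves $\xi_k$. By Lemma \ref{reg}, for large $k$, all static curves of $V_k$ are $T$-regular. Their lifts stay for all times in any prescribed neighborhood of $\hat\Gamma$, and lie in the level $\{H_{V_k}=-c(V_k)\}$.

The return maps of these levels converge to $\Pi$ in $C^1$. By Lemma \ref{hyperbolic}, each of them has exactly one complete orbit in a fixed small neighborhood of $\hat\Gamma(0)$, and this orbit is a hyperbolic fixed point. Static curves exist, so $V_k$ satisfies the second case of Theorem B for large $k$.
\end{proof}

\subsection{Proof of Theorem B}

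Let $\mE$ be the closed set of potentials $V\in C^2(M)$ such that $c(V)=\min V$. Let $\mE_0$ be the set of potentials in the interior of $\mE$ whose minimum is non-degenerate and attained at a single point. It is open, and dense in the interior of $\mE$.

Take $V\in\mE_0$, with minimum at $q_0$, and a smooth function $W\ge0$ which vanishes only at $q_0$. For small $\e>0$, the potential $V-\e W$ belongs to $\mE$ and has the same minimum as $V$. Thus $c(V-\e W)=c(V)$. A function dominated for $V-\e W$ is then dominated for $V$, and the curves that it calibrates for $V$ lie in $\{W=0\}$. So the Aubry set of $V$ is $\{q_0\}$, which is the first case.

Let $\mS$ be the complement of $\mE\cup\overline{\mP}$. For $V\in\mS$, no static curve is constant, by Lemma \ref{basic}. If a minimal set contained a curve which is not singular, then Propositions \ref{close} and \ref{open} would give $V\in\overline{\mP}$. So the third case holds on $\mS$.

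The set $\mE_0\cup\mP\cup\mS$ is open. It is dense, because $\mE_0$ is dense in the interior of $\mE$ and the boundaries of $\mE$ and $\mP$ are nowhere dense. \qed

\appendix
\section{Conventions and standard facts}

\begin{itemize}
\item The Riemannian distance is $d$, and the sub-Riemannian distance is $d_D$. By the Chow--Rashevskii theorem \cite{ABB}, $d_D$ is finite and defines the topology of $M$. In particular $A_\tau$ is bounded on $M\times M$ for each $\tau>0$, uniformly for bounded $V$.

\item The letter $C$ stands for a positive constant which may change from line to line. The same letter denotes a loop and its image. Sets of curves carry the topology of locally uniform convergence.

\item The fields $X_i$ are obtained by multiplying local orthonormal frames of $D$ by functions $\chi_j$ with $\sum\chi_j^2=1$. Every $\alpha\in\R^l$ satisfies $|\sum\alpha_iX_i|\le|\alpha|$, with equality for the control of a curve.

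\item A sequence of curves whose actions are bounded on each bounded interval has a subsequence which converges locally uniformly, and whose controls converge weakly in $L^2_{loc}$. The limit is tangent to $D$, and the action is lower semi-continuous. Hence $A_\tau(x,y)$ is attained. After a linear change of time, the same holds for the minima over loops with period in a compact subinterval of $]0,\infty[$.

\item To each embedded loop $\Gamma$ we associate a function $f_\Gamma\in C^2(M)$ which vanishes on $\Gamma$ and satisfies
$$
f_\Gamma\ge d(\cdot,\Gamma)^2,\qquad\|f_\Gamma\|_{C^2}\le C,
$$
where $C$ depends only on $M$; compare \cite[Appendix A]{DST}. To build it, embed $M$ in a Euclidean space, and let $d_0$ be the Euclidean distance to $\Gamma$. The regularized distance $\Delta$ of \cite[Chapter VI]{St} is smooth outside $\Gamma$, comparable to $d_0$, and satisfies $|D^j\Delta|\le C_jd_0^{1-j}$, with constants depending only on the dimension. In a thin enough tube around $\Gamma$, the function $d_0^2$ is $C^2$, with Hessian bounded by $3$. Let $\chi$ be a fixed cutoff equal to $1$ near $0$. For small $t>0$, the function
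$$
\chi(\Delta/t)\,d_0^2+\big(1-\chi(\Delta/t)\big)\Delta^2
$$
is comparable to $d_0^2$, and its $C^2$ norm on $M$ is bounded independently of $t$ and $\Gamma$. We take for $f_\Gamma$ a fixed multiple of it.
\end{itemize}

\end{document}
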